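# Exponentially Accurate Teleportation of Continuous-Variable Quantum States via Noisy Qutrit Pairs: The Optimal Error Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Interferometric schemes teleport a bosonic mode through $N$ entangled qutrit pairs, but they are probabilistic, and noise leaves an error that does not vanish as $N$ grows. We give a deterministic protocol that uses the same pairs collectively. For any pair state $\rho$ and any input of mean photon number $\bar n$, its infidelity is at most $\pi(\bar n+\frac12)Q^N$, where $Q=\mathrm{Tr}(\mathrm{Tr}_A\sqrt\rho)^2$. Under bit-flip and phase-flip noise of any strength, no protocol based on local operations and classical communication improves this worst-case error by more than a factor $O(N)$. Under depolarizing noise, exponential accuracy is possible exactly when the noise probability is below $2/3$. The optimal exponent is also obtained for several modes.

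## 1 Introduction

Quantum teleportation uses shared entanglement and a classical message to move an unknown state from Alice to Bob. It was introduced for discrete variables [1] and soon extended to continuous variables (CV) [2]. The standard CV protocol becomes accurate only at very large squeezing, which has motivated the use of many small entangled systems instead.

In 2013, Andersen and Ralph proposed to split the input among $N$ qubit teleporters and recombine the outputs in an interferometer [3]. Marshall and James extended this scheme to qudits [4]. Recently, Taghipoor et al. studied the qutrit version under bit-flip, phase-flip and depolarizing noise [5]. They found that qutrits outperform qubits, and that under noise additional arms can lower the success probability.

A second route is to transfer the mode into a finite register, as in [6], and teleport the register through distilled entanglement. In 2026, Lin, Li and Fang analyzed the error exponents of distillation [7]. Berta, Cheng and Yao obtained achievable exponents in terms of Petz–Rényi coherent information and proved them optimal for maximally correlated states at high rates [8]. Further one-shot coding bounds appeared in [9]. These results concern a target of fixed dimension, all of whose levels are protected equally.

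In this paper, we determine how accurately noisy qutrit pairs can teleport a mode of bounded mean energy. Our protocol gives stronger protection to lower Fock states. It always succeeds, and its error decays exponentially at fixed noise. For two of the three noise models of [5], we prove that its exponent is optimal among all protocols using local operations and classical communication (LOCC). It also strictly outperforms truncation followed by optimal distillation. At 10% bit-flip noise, that route has exponent at most $0.218$, while ours is $0.4315$.

The underlying principle is classical. Joint source–channel coding with unequal protection is due to Gallager and Csiszár [10], and its advantage over separate coding is studied in [11]. Our exponent is a quantum counterpart of the cutoff rate. The new elements are a decoder that provides unequal protection while preserving all superpositions of Fock states, for an arbitrary mixed resource, and a matching energy-constrained converse. The decoder is inspired by sequential decoding [12]. The converse uses the method of Nussbaum and Szkoła [13] and the separable states identified in [14].

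The improvement has a practical cost. The protocol needs collective nonlinear operations at both stations, and we do not claim a linear-optical or computationally efficient implementation.

Section 2 describes the scheme for ideal pairs. Section 3 treats noise and states the main results, and Section 4 concludes. The proofs are given in the appendices.

## 2 Continuous-variable teleportation in a collective encoding scheme: Ideal case

Alice holds a mode, possibly entangled with a reference system. The joint input $|\psi\rangle$ has mean photon number at most $\bar n>0$. This covers coherent, cat and squeezed states, and one half of a two-mode squeezed vacuum. Alice and Bob share $N$ copies of a state $\rho$.

A protocol may declare failure. If $P_s$ is its success probability and $F$ its conditional fidelity, we define its error as
$$\varepsilon=\sup_\psi\,(1-P_sF).\tag{1}$$
Since $1-P_sF\le(1-P_s)+(1-F)$, a lower bound on $\varepsilon$ limits the two figures of merit jointly. Let $\varepsilon_N$ be the infimum of $\varepsilon$ over LOCC protocols, and let
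$$\xi=\liminf_{N\to\infty}\Big(-\frac1N\ln\varepsilon_N\Big).\tag{2}$$
We write $\xi_\to$ when messages go only from Alice to Bob. If $R_k$ are the Kraus operators of the successful branch and $\omega$ is the reduced input state of the mode, then
$$P_sF=\mathcal F(\omega)=\sum_k|\mathrm{Tr}\,\omega R_k|^2.\tag{3}$$

Let $D=3^N$. The scheme has three steps.

1. Alice coherently maps each Fock state $|n\rangle$ with $n<D$ to the $N$-qutrit state given by the ternary digits of $n$. The component with $n\ge D$ is replaced by vacuum.
2. She applies a Haar-random unitary $U$ to the register. She then makes a Bell measurement on each register qutrit together with her half of one pair, and announces $U$ and the outcomes.
3. Bob decodes his $N$ qutrits into a mode.

For ideal pairs $|\Phi\rangle=(|00\rangle+|11\rangle+|22\rangle)/\sqrt3$, Bob simply inverts the known unitary. The weight above the cutoff is at most $\bar n/D$, so
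$$P_s=1,\qquad F\ge1-2\bar n\,3^{-N}.\tag{4}$$

By comparison, the interferometer of [4,5] transmits at most $2N$ photons, so its error is at least $\min\{1,\bar n/(2N+1)\}$. The elementary bound (4) already improves on this exponentially. The difficulty is to retain exponential accuracy, at the best possible rate, when the pairs are noisy.

## 3 Impact of the noise on the collective scheme and the optimal error exponent

We take $\rho=(\mathrm{id}\otimes\mathcal N)(|\Phi\rangle\langle\Phi|)$, where $\mathcal N$ is one of the channels of [5] with noise probability $p$. Appendix A lists these channels. It also shows that the interferometric scheme has an error floor. For every $N$, some input with mean photon number at most $1/2$ gives
$$1-F\ \ge\ \frac{p}{2-p},\qquad \frac{p^2}{4},\qquad \frac{3p}{8-3p}\tag{5}$$
under bit-flip, phase-flip and depolarizing noise, respectively.

To remove this floor, Bob needs a suitable decoder. Write the spectral decomposition
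$$\rho^{\otimes N}=\sum_e\lambda_e|\phi_e\rangle\langle\phi_e|,\qquad |\phi_e\rangle=(\mathbb 1\otimes K_e)|\Phi\rangle^{\otimes N},$$
keeping only $\lambda_e>0$. After the Bell measurement, Bob holds the result of the map
$$\omega\mapsto\sum_e\lambda_eK_eU\omega U^\dagger K_e^\dagger.\tag{6}$$
Here the known Weyl operator from the measurement has been absorbed into $U$, which remains Haar distributed.

To each pair $i=(n,e)$ with $n<D$, assign a vector and a priority:
$$|v_i\rangle=K_eU|n\rangle,\qquad w_i=\frac{\lambda_e}{(n+\frac12)^2}.$$
Let $V$ be the matrix with columns $|v_i\rangle$, and define
$$\Delta=V^\dagger V-\mathbb 1,\qquad L_{ji}=\frac{w_j}{w_i+w_j}\Delta_{ji},\qquad C=(\mathbb 1+L^\dagger)^{-1}V^\dagger.\tag{7}$$
The operator $C$ is a contraction from Bob's qutrits to the space spanned by the states $|n\rangle|e\rangle$. Bob applies it as a Kraus operator and discards $e$. On the complementary outcome he outputs vacuum, so no run is rejected. Whenever two vectors overlap, Eq. (7) charges most of the resulting error to the one of lower priority.

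**Result 1.** *For every finite-dimensional state $\rho$, every $N$ and every input of mean photon number at most $\bar n$, this one-way protocol has*
$$P_s=1,\qquad F\ge1-\pi\big(\bar n+\tfrac12\big)Q^N,\qquad Q=\mathrm{Tr}\big(\mathrm{Tr}_A\sqrt\rho\big)^2.\tag{8}$$

For local dimension $d$, one takes $D=d^N$. The protocol does not depend on $\bar n$. The proof is in Appendix B.

We next bound all protocols. Let $\sigma$ be a separable state with $z=\mathrm{Tr}\sqrt\rho\sqrt\sigma>0$. Diagonalize $\rho=\sum_a\mu_a|a\rangle\langle a|$ and $\sigma=\sum_b\nu_b|b\rangle\langle b|$. Let $v$ be the variance of $\ln(\mu_a/\nu_b)$ under the distribution $\sqrt{\mu_a\nu_b}\,|\langle a|b\rangle|^2/z$.

**Result 2.** *For every $N$, allowing two-way communication and postselection,*
$$\varepsilon_N\ \ge\ \frac{\bar n\,z^{2N}}{8\bar n+12(Nv+\pi^2)}.\tag{9}$$

The proof is in Appendix C.

The two bounds meet for maximally correlated states, that is, states of the form $\sum_{jk}\rho_{jk}|jj\rangle\langle kk|$ in suitable local bases. Put $r_j=\langle jj|\sqrt\rho|jj\rangle$. Then $Q=\sum_jr_j^2$, and the separable state $\sigma=Q^{-1}\sum_jr_j^2|jj\rangle\langle jj|$ gives $z^2=Q$. This proves our main result.

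**Result 3.** *For every maximally correlated state,*
$$\frac{\bar n\,Q^N}{8\bar n+12(Nv+\pi^2)}\le\varepsilon_N\le\pi\big(\bar n+\tfrac12\big)Q^N,\qquad\text{so}\qquad \xi=\xi_\to=-\ln Q.\tag{10}$$

Here $Q<1$ exactly when $\rho$ is entangled, because $\sum_{jk}|\langle jj|\sqrt\rho|kk\rangle|^2=1$. Bit-flip and phase-flip noise both produce maximally correlated pairs. With $\zeta=\sqrt{2p(1-p)}$ and $\tau=\sqrt{3-2p+2\zeta}$, Appendix A gives
$$Q_{\rm bit}=\frac{\big(\sqrt{1-p}+\sqrt{2p}\big)^2}{3},\qquad 
Q_{\rm ph}=\frac{(1+\zeta)^2}{3\tau^2}+\frac16\Big(\frac{2-2p+\zeta}{\tau}+\sqrt{2p}\Big)^2.\tag{11}$$

Unequal protection is essential here. Consider the two-stage alternative: fix a cutoff $J$, distill an isotropic pair of dimension $J$ by any LOCC protocol, and teleport the levels $n<J$ in the standard way. For bit-flip noise with $0<p<2/3$, Appendix C shows that its exponent is strictly below $\xi$. At $p=0.1$ it is at most $0.218$, whereas $\xi=0.4315$. The optimal error is therefore roughly the square of the best two-stage error.

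Depolarized pairs are not maximally correlated. For them,
$$Q_{\rm dep}=\tfrac13\big(\sqrt{1-p}+\sqrt{8p}\big)^2,\tag{12}$$
which is below one for $p<2/27$. Stronger noise can be handled with two-way preprocessing.

**Result 4.** *Under depolarizing noise, $\xi>0$ if and only if $p<2/3$. In that range, $-\ln Q_{\rm dep}\le\xi\le-\ln Q_{\rm bit}$. Moreover, as $p\to0$,*
$$\xi_\to=-\ln Q_{\rm dep}+O\big(p^{3/4}\ln\tfrac1p\big)=\ln3-4\sqrt{2p}+O\big(p^{3/4}\ln\tfrac1p\big).\tag{13}$$

Among one-way protocols, ours thus has the optimal leading dependence on weak depolarizing noise. The proof is in Appendix D.

The table evaluates these formulas at $p=0.1$ and $\bar n=1$. Its last row uses the two-pair preprocessing step of Appendix D.

| Noise | Interferometer: worst-case $1-F$, any $N$ | Present scheme: $1-F$ at $N=40$ | Optimal exponent $\xi$ |
|---|---|---|---|
| Bit flip | $\ge0.052$ | $\le1.6\times10^{-7}$ | $0.432$ |
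| Phase flip | $\ge0.0025$ | $\le2.1\times10^{-8}$ | $0.481$ |
| Depolarizing | $\ge0.038$ | $\le9.3\times10^{-3}$ | between $0.155$ and $0.432$ |

For bit-flip noise, the guarantee (8) is below the interferometric floor from $N=11$ onward. We do not claim an advantage from this bound at very small $N$.

Finally, the method extends to $m$ modes whose total mean photon number is at most $\bar n$. Let
$$\theta=\frac m{m+1},\qquad Q_m=\mathrm{Tr}\big(\mathrm{Tr}_A\rho^\theta\big)^{1/\theta}.$$

**Result 5.** *For every finite-dimensional $\rho$, a deterministic one-way protocol teleports $m$ modes with $1-F\le12(\bar n+1)Q_m^N$. If $\rho$ is maximally correlated, then $\xi=\xi_\to=-\ln Q_m$.*

The proof is in Appendix E.

## 4 Conclusion

Noisy qutrit pairs can teleport an arbitrary finite-energy state deterministically, with an error exponentially small in the number of pairs. This removes both the error floor and the postselection of the interferometric scheme. For bit-flip and phase-flip noise, and for every other maximally correlated resource, the single-mode error is determined up to a factor $O(N)$. The exponent is determined exactly for any number of modes.

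The optimality statements concern the worst input at a given mean energy and the error (1). Restricted input families, or a conditional fidelity with no requirement on the success probability, may allow faster decay. The exact exponent for depolarizing noise and an efficient implementation of the decoder remain open.

## Appendix A: Noise modelling

Let $X|j\rangle=|j+1\bmod3\rangle$ and $Z|j\rangle=e^{2\pi ij/3}|j\rangle$. Each channel of [5] acts as the identity with probability $1-p$.

### A.1 Bit-flip noise

The errors are $X$ and $X^2$, each with probability $p/2$. They are diagonal in the Fourier basis. Hence $\rho$ is maximally correlated, with Bob using the Fourier basis and Alice its complex conjugate. The eigenvectors of $\rho$ are Bell states, whose marginals are $\mathbb 1/3$. Therefore $\mathrm{Tr}_A\sqrt\rho=(\sqrt{1-p}+\sqrt{2p})\mathbb 1/3$, which gives $Q_{\rm bit}$.

With vacuum input, each interferometer arm outputs $\mathrm{diag}(1-2r,r,r)$, where $r=p/2$. The accepted output has vacuum weight $(1-2r)^N$. A single photon reaches the accepted port with probability $1/N$, so the one-photon weight is $r(1-2r)^{N-1}$. Thus $1-F\ge r/(1-r)$.

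### A.2 Phase-flip noise

The errors are $\mathrm{diag}(1,-1,1)$ and $\mathrm{diag}(1,1,-1)$, each with probability $p/2$. On the span of the states $|jj\rangle$,
$$3\rho=\begin{pmatrix}1&1-p&1-p\\1-p&1&1-2p\\1-p&1-2p&1\end{pmatrix}.$$
The vector $|11\rangle-|22\rangle$ has eigenvalue $2p$. The complementary block is
$$B=\begin{pmatrix}1&\sqrt2(1-p)\\\sqrt2(1-p)&2-2p\end{pmatrix},$$
with $\det B=\zeta^2$ and $\sqrt B=(B+\zeta\mathbb 1)/\tau$. Reading off the diagonal of $\sqrt\rho$ gives $Q_{\rm ph}$.

For the input $(|0\rangle+|1\rangle)/\sqrt2$, the interferometer outputs the unnormalized vector $(|0\rangle+x|1\rangle)/\sqrt2$. Here $x$ is an average of $N$ random signs of mean $1-p$. Hence $1-F\ge P_s(1-F)=\mathbb E(1-x)^2/4\ge p^2/4$.

### A.3 Depolarizing noise

The errors are the eight nontrivial operators $X^aZ^b$, each with probability $p/8$. The calculations of A.1 give Eq. (12) and, with $r=3p/8$, the last bound in Eq. (5).

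## Appendix B: Proof of Result 1

### B.1 The decoder

This step uses only $L+L^\dagger=\Delta$. Put $T=\mathbb 1+L$. Since $T+T^\dagger=\mathbb 1+V^\dagger V\ge\mathbb 1$, the matrix $T$ is invertible. Furthermore,
$$CC^\dagger=(T^\dagger)^{-1}(T+T^\dagger-\mathbb 1)T^{-1}=\mathbb 1-(\mathbb 1-T^{-1})^\dagger(\mathbb 1-T^{-1}).$$
This shows that $\|C\|\le1$, so Bob's operation is physical. Since $CC^\dagger\ge0$, it also shows that $\|T^{-1}\|\le2$.

Using $V^\dagger V=T^\dagger+L$ and $(T^\dagger)^{-1}=\mathbb 1-L^\dagger(T^\dagger)^{-1}$, we obtain
$$CV=\mathbb 1+L-L^\dagger(T^\dagger)^{-1}L.$$
Consequently,
$$\mathrm{Re}\,(CV)_{ii}\ge1+\tfrac12\Delta_{ii}-2\sum_j|L_{ji}|^2.\tag{B1}$$

### B.2 Averaging over the encoder

For any matrix $M$, the standard Haar moments give
$$\mathbb E\langle n'|U^\dagger MU|n\rangle=\delta_{nn'}\frac{\mathrm{Tr}M}D,\qquad 
\mathrm{Var}\,\langle n'|U^\dagger MU|n\rangle\le\frac{\mathrm{Tr}M^\dagger M-|\mathrm{Tr}M|^2/D}{D^2-1}.\tag{B2}$$
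The variance equals the right side for $n\ne n'$, and $(D-1)/D$ times it for $n=n'$.

Let $\beta_e=\mathrm{Tr}_A|\phi_e\rangle\langle\phi_e|=K_eK_e^\dagger/D$. Orthonormality of the $|\phi_e\rangle$ means $\mathrm{Tr}K_{e'}^\dagger K_e=D\delta_{ee'}$. For $i=(n,e)$ and $j=(n',e')$, we therefore have $\mathbb E\Delta_{ji}=0$ and
$$\mathbb E|\Delta_{ji}|^2\le c_{ee'}:=\frac{D^2\,\mathrm{Tr}\beta_e\beta_{e'}-D\delta_{ee'}}{D^2-1}.$$
Since $\sum_e\sqrt{\lambda_e}\beta_e=(\mathrm{Tr}_A\sqrt\rho)^{\otimes N}$,
$$\sum_{e,e'}\sqrt{\lambda_e\lambda_{e'}}\,c_{ee'}=\frac{D^2Q^N-D}{D^2-1}\le Q^N.\tag{B3}$$
The inequality uses $Q^N\le D$, which follows from $\|\mathrm{Tr}_AM\|_2^2\le D\|M\|_2^2$. The left side of (B3) is nonnegative, so we also have $Q^N\ge1/D$.

Differentiating the identity $\sum_{k\ge0}[(k+\frac12)^2+x^2]^{-1}=\pi\tanh(\pi x)/(2x)$ gives, for $x>0$,
$$\sum_{k\ge0}\Big[1+\frac{(k+\frac12)^2}{x^2}\Big]^{-2}=\frac{\pi x}4\tanh\pi x-\frac{\pi^2x^2}{4\cosh^2\pi x}\le\frac{\pi x}4.$$
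Taking $x=(n+\frac12)\sqrt{\lambda_{e'}/\lambda_e}$ in the sum over $n'$ yields
$$\sum_j\mathbb E|L_{ji}|^2\le\frac\pi4\big(n+\tfrac12\big)\sum_{e'}c_{ee'}\sqrt{\lambda_{e'}/\lambda_e}.$$
Combining this with (B1) and (B3), we find
$$A_n:=\sum_e\lambda_e\,\mathbb E\,\mathrm{Re}\,(CV)_{(n,e),(n,e)}\ge1-\frac\pi2\big(n+\tfrac12\big)Q^N.\tag{B4}$$
For $n\ge D$ set $A_n=0$. Then (B4) still holds, because $Q^N\ge1/D$.

### B.3 The fidelity

Averaged over $U$, the protocol is the map (6) followed by Bob's decoder. This remains true if Alice's marginal is not maximally mixed, since the unnormalized map (6) then carries the outcome probabilities.

In Eq. (3), keep only the terms in which Alice's input is below the cutoff, Bob applies $C$, and his discarded label equals $e$. Convexity of $|\cdot|^2$ gives $F\ge|\mathrm{Tr}\,\omega\bar R|^2$, where
$$\bar R_{n'n}=\sum_e\lambda_e\,\mathbb E\,(CV)_{(n',e),(n,e)}$$
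and $\bar R$ vanishes above the cutoff.

Replacing $U$ by $UP$, with $P$ a diagonal unitary, conjugates $CV$ by $P\otimes\mathbb 1$. Haar invariance therefore makes $\bar R$ diagonal. Hence
$$\mathrm{Re}\,\mathrm{Tr}\,\omega\bar R=\sum_n\omega_{nn}A_n\ge1-\frac\pi2\big(\bar n+\tfrac12\big)Q^N.$$
If the right side is nonnegative, squaring gives Eq. (8). Otherwise Eq. (8) is trivial. ∎

For qutrits, the Haar measure can be replaced by the uniform distribution on the Clifford group, so Alice's message can be finite. That group reproduces (B2), being a unitary 2-design [15]. It also contains the Weyl operators, whose diagonal members suffice to make $\bar R$ diagonal.

## Appendix C: Limits on all protocols

### C.1 Proof of Result 2

Fix a protocol with error at most $\varepsilon$, where $\varepsilon>0$. Let $\Omega_J$ be the uniform mixture of the first $J$ Fock states, and let $\delta_J=\min\{1,2\bar n/(J-1)\}$, with $\delta_1=1$. The state $(1-\delta_J)|0\rangle\langle0|+\delta_J\Omega_J$ satisfies the energy constraint. The function $\mathcal F$ of Eq. (3) is convex and at most one, so
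$$1-\mathcal F(\Omega_J)\le\frac{\varepsilon}{\delta_J}\le\varepsilon\Big(1+\frac{J-1}{2\bar n}\Big).\tag{C1}$$

The quantity $\mathcal F(\Omega_J)$ is the overlap of the unnormalized output with a maximally entangled state of dimension $J$. It is linear in the resource, so it equals $\mathrm{Tr}\,\rho^{\otimes N}Y_J$ for some $0\le Y_J\le\mathbb 1$. With the resource $\sigma^{\otimes N}$ the output is separable, and therefore $\mathrm{Tr}\,\sigma^{\otimes N}Y_J\le1/J$.

Let $a,b$ now label the product eigenvectors of $\rho^{\otimes N}$ and $\sigma^{\otimes N}$. For $t>0$ and $0\le Y\le\mathbb 1$, following [13],
$$\begin{aligned}\mathrm{Tr}\,\rho^{\otimes N}(\mathbb 1-Y)+t\,\mathrm{Tr}\,\sigma^{\otimes N}Y&\ge\sum_{a,b}\Big(\mu_a|\langle a|(\mathbb 1-Y)|b\rangle|^2+t\nu_b|\langle a|Y|b\rangle|^2\Big)\\&\ge\sum_{a,b}|\langle a|b\rangle|^2\frac{\mu_a\,t\nu_b}{\mu_a+t\nu_b}=:h(t).\end{aligned}\tag{C2}$$
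Terms with $\mu_a\nu_b=0$ are omitted from $h$. The first step uses $Y\ge Y^2$ and $\mathbb 1-Y\ge(\mathbb 1-Y)^2$, and the second is Cauchy–Schwarz.

Insert $Y=Y_J$ with $J=\lceil\sqrt{2\bar nt/\varepsilon}\,\rceil$. Together with the obvious bound $h(t)\le t$, this gives
$$h(t)\le\min\{t,\varepsilon\}+\sqrt{2\varepsilon t/\bar n}.\tag{C3}$$

On the other hand,
$$\frac{e^{-u/2}h(e^u)}{\pi z^N}=\sum_{a,b}\frac{\sqrt{\mu_a\nu_b}\,|\langle a|b\rangle|^2}{z^N}\cdot\frac1{2\pi\cosh\frac12\big(u-\ln(\mu_a/\nu_b)\big)}.$$
This is a probability density in $u$. It describes a sum of $N$ independent variables of variance $v$ and one independent hyperbolic-secant variable of variance $\pi^2$. Its variance is thus $\kappa^2=Nv+\pi^2$.

By Chebyshev's inequality, an interval of length $2\sqrt3\,\kappa$ carries probability at least $2/3$. Integrate (C3) over this interval, using $\int_{\mathbb R}e^{-u/2}\min\{e^u,\varepsilon\}\,du=4\sqrt\varepsilon$. We obtain
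$$\frac{2\pi}3z^N\le4\sqrt\varepsilon+2\kappa\sqrt{6\varepsilon/\bar n}.$$
Since $\pi>3$, it follows that $z^{2N}\le\varepsilon(8+12\kappa^2/\bar n)$, which is Eq. (9). ∎

### C.2 The two-stage protocol

Suppose the distilled isotropic pair has dimension $J$ and infidelity $\gamma$. The vacuum is then teleported with error $\gamma J/(J+1)\ge\gamma/2$. An input with weight $\min\{1,\bar n/J\}$ on $|J\rangle$ and the rest on vacuum has error at least that weight. Hence $\gamma+1/J=O(\varepsilon)$.

For bit-flip noise, let $P=(1-p,p/2,p/2)$ and $P_0=(\frac13,\frac13,\frac13)$. Take $\sigma$ to be the separable mixture of the three relevant Bell states with weights $P_0$. Applying (C2) to the fidelity test of the distillation protocol gives
$$\gamma+\frac1J\ge h(1)\ge\frac12\sum_e\min\{P^{\otimes N}(e),P_0^{\otimes N}(e)\}.$$
By Chernoff's theorem, the two-stage exponent is at most
$$\min_{P'}\max\{\mathcal D(P'\|P),\mathcal D(P'\|P_0)\},$$
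where $\mathcal D$ is the relative entropy.

At $P'\propto\sqrt P$, the two relative entropies sum to $-\ln Q_{\rm bit}$. Both are positive for $0<p<2/3$, so their maximum is strictly below $\xi$. At $p=0.1$, the choice $P'=(0.656,0.172,0.172)$ makes both smaller than $0.218$.

## Appendix D: Proof of Result 4

### D.1 Two-way protocols

Write $\rho_p$ for the depolarized pair. It is an isotropic state with fidelity $1-p$. Such a two-qutrit state is separable for $p\ge2/3$ and distillable for $p<2/3$ [16].

In the first case, Result 2 with $\sigma=\rho_p$ gives $\xi=0$. In the second case, some fixed number of pairs can be converted by LOCC into one pair so close to $|\Phi\rangle$ that $Q<1$, by continuity of $Q$. Result 1 applied to these blocks gives $\xi>0$.

The bound $\xi\ge-\ln Q_{\rm dep}$ is Result 1 itself. The upper bound follows from Result 2 with $\sigma=\rho_{2/3}$, for which $z^2=Q_{\rm bit}$.

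For the table, we use one standard recurrence step [16]. Both parties apply $|x,y\rangle\mapsto|x,y-x\rangle$ to two pairs and measure the second pair. If their outcomes agree, they keep the first pair. Otherwise they prepare the product flag state $|33\rangle$.

Agreement means that the two $X$ errors were equal, and the two $Z$ errors then add. With $r=p/8$, the unnormalized Bell weights are therefore
$$W_1=(1-p)^2+2r^2,\qquad W_2=2(1-p)r+r^2,\qquad W_3=3r^2,$$
with multiplicities 1, 2 and 6. The resulting state has
$$Q=\tfrac13\big(\sqrt{W_1}+2\sqrt{W_2}+6\sqrt{W_3}\big)^2+1-W_1-2W_2-6W_3.$$
At $p=0.1$, this is below $0.7322$ for each block of two pairs.

### D.2 One-way protocols

Let $P_p$ be the nine Bell weights of $\rho_p$. Define $q=\sqrt{8p}/(\sqrt{1-p}+\sqrt{8p})$, so that $P_q\propto\sqrt{P_p}$. Let $I_q=\ln3-H(P_q)$ be the coherent information of $\rho_q$, where $H$ is the Shannon entropy. Direct substitution gives
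$$\mathcal D(P_q\|P_p)+I_q=-\ln Q_{\rm dep}.\tag{D1}$$

Fix a rate $R$ above the one-way distillable entanglement $E_\to(\rho_q)$, and put $J=\lceil e^{NR}\rceil$. Take any sequence of one-way teleportation protocols and run them on $\rho_q^{\otimes N}$. Their errors $1-\mathcal F(\Omega_J)$ are eventually at least some $c>0$. Otherwise, along a subsequence, they would produce states with coherent information $NR(1-o(1))$. The hashing inequality [17] would then give $E_\to(\rho_q)\ge R$.

This error is an average, over Bell labels $e$, of numbers in $[0,1]$. For any $\eta>0$ and large $N$, the law of large numbers gives
$$P_p^{\otimes N}(e)\ge e^{-N[\mathcal D(P_q\|P_p)+\eta]}P_q^{\otimes N}(e)$$
outside a set of $P_q^{\otimes N}$-probability at most $c/2$. On $\rho_p^{\otimes N}$, the error is therefore at least $(c/2)e^{-N[\mathcal D(P_q\|P_p)+\eta]}$. Using (C1) and letting $\eta\to0$ and $R\to E_\to(\rho_q)$, we find
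$$\xi_\to\le\mathcal D(P_q\|P_p)+E_\to(\rho_q).\tag{D2}$$

We now use the following bound from [18, Sec. 2.5]. Let $E$ purify $\rho_{AB}$, and suppose a channel on $B$ maps $\rho_{AB}$ to within trace distance $\delta$ of $\rho_{AE}$. Then $E_\to(\rho)$ exceeds the coherent information by at most $4\delta\ln\dim E+2(1+\delta)h_2(\delta/(1+\delta))$, where $h_2$ is the binary entropy.

As in [19], apply the complementary channel $\mathcal N_q^c$ to $B$. The result is
$$\Big(1-\frac{9q}8\Big)\rho_{AE}+\frac{9q}8\,\rho_A\otimes\rho_E.$$
The environment is in its no-error state with probability $1-q$. Hence both $\rho_{AE}$ and $\rho_A\otimes\rho_E$ lie within $O(\sqrt q)$ of the same product state, and $\delta=O(q^{3/2})$.

It follows that $E_\to(\rho_q)\le I_q+O(q^{3/2}\ln(1/q))$. Since $q$ is of order $\sqrt p$, Eqs. (D1), (D2) and Result 1 give Eq. (13). ∎

## Appendix E: Proof of Result 5

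### E.1 The protocol

List the $m$-mode Fock states as $k=1,2,\dots$ in order of total photon number $n_k$, and put $s=1/m$. Counting states with bounded occupation in each mode gives
$$k^s\le n_k+1,\qquad n_k\le mk^s.$$
Alice encodes the first $D$ states as before. Let
$$S=\sum_e\lambda_e^\theta\beta_e,\qquad\text{so that}\qquad\mathrm{Tr}\,S^{1+s}=Q_m^N.$$

For $i=(k,e)$, let $\gamma_i=\lambda_e^\theta/k$, and let $\Pi_i$ be the spectral projector of $S$ onto $[0,\gamma_i]$. Order the indices by decreasing $\gamma_i$. Bob builds $C$ as in Appendix B, but from the matrix $\tilde V$ with columns $|\tilde v_i\rangle=\Pi_i|v_i\rangle$. With $\Delta=\tilde V^\dagger\tilde V-\mathbb 1$, he takes $L_{ji}=\Delta_{ji}$ for $j<i$, $L_{ii}=\Delta_{ii}/2$, and $L_{ji}=0$ for $j>i$. Since $L+L^\dagger=\Delta$, Eq. (B1) applies to $C\tilde V$.

Define
$$b_i=\mathrm{Tr}\,\beta_e(\mathbb 1-\Pi_i),\qquad x_i=\mathrm{Tr}(\beta_eS\Pi_i)/\gamma_i,\qquad y_i=\mathrm{Tr}\,\beta_e(S/\gamma_i)^s.$$
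The inequality $\min\{1,x\}\le x^s$ gives $b_i+x_i\le y_i$.

For $j=(k',e')\le i$, we have $\Pi_j\Pi_i=\Pi_i$. Equation (B2), with $D^2/(D^2-1)\le4/3$, then yields
$$\mathbb E|\Delta_{ji}|^2\le\delta_{kk'}\big|\langle\phi_{e'}|(\mathbb 1-\Pi_i)|\phi_e\rangle\big|^2+\tfrac43\mathrm{Tr}(\beta_{e'}\Pi_i\beta_e\Pi_i).$$
For each $e'$, at most $\lambda_{e'}^\theta/\gamma_i$ values of $k'$ satisfy $j\le i$. Summing over $j$, and using Bessel's inequality for the first term, gives $\sum_j\mathbb E|L_{ji}|^2\le b_i+\frac43x_i$.

Also $\mathbb E\Delta_{ii}=-b_i$. With $|f_i\rangle=C^\dagger|i\rangle$, Eq. (B1) therefore gives
$$\mathbb E\,\mathrm{Re}\langle f_i|\tilde v_i\rangle\ge1-3y_i.$$
Since $\|f_i\|\le1$ and $\mathbb E\|\tilde v_i\|^2\le1$, it follows that $\mathbb E\|f_i-\tilde v_i\|^2\le6y_i$.

The vector $v_i-\tilde v_i$ is orthogonal to $\tilde v_i$ and has mean squared norm $b_i$. Cauchy–Schwarz gives $\mathbb E|\langle f_i|v_i-\tilde v_i\rangle|\le\sqrt6\,y_i$, and so $\mathbb E\,\mathrm{Re}(CV)_{ii}\ge1-6y_i$.

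Because $1-\theta s=\theta$, we have $\sum_e\lambda_ey_{(k,e)}=k^sQ_m^N$. The analogue of (B4) is thus
$$A_k\ge1-6k^sQ_m^N\ge1-6(n_k+1)Q_m^N.$$

This also holds for $k>D$, where $A_k=0$, because $Q_m^N\ge D^{-s}$. To see this, use $\rho\le d\,\mathbb 1\otimes\rho_B$, Hölder's inequality and operator monotonicity:
$$Q_m^\theta\ge\mathrm{Tr}\,\rho^\theta(\mathbb 1\otimes\rho_B)^{1-\theta}\ge d^{\theta-1}.$$
The argument of B.3 now gives $F\ge1-12(\bar n+1)Q_m^N$.

### E.2 The converse

Below, $c_1,c_2,c_3$ are positive constants independent of $N$. The state $\Omega_J$ has mean photon number at most $mJ^s$, so (C1) becomes $1-\mathcal F(\Omega_J)\le c_1\varepsilon J^s$.

In (C2), choose $J=\lceil(t/\varepsilon)^\theta\rceil$ for $t\ge\varepsilon$, and use $h(t)\le t$ otherwise. For all $t>0$, this gives
$$h(t)\le c_2\,\varepsilon^\theta t^{1-\theta}.$$

Let $z_\theta=\mathrm{Tr}\,\rho^\theta\sigma^{1-\theta}$. As in C.1, the function $e^{-(1-\theta)u}h(e^u)$ equals $\pi z_\theta^N/\sin\pi\theta$ times a probability density of variance $O(N)$. The hyperbolic-secant kernel is now replaced by one proportional to $e^{\theta u}/(1+e^u)$. Chebyshev's inequality gives $\varepsilon^\theta\ge c_3z_\theta^N/\sqrt N$.

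For maximally correlated $\rho$, put $r_j=\langle jj|\rho^\theta|jj\rangle$ and $\sigma=Q_m^{-1}\sum_jr_j^{1/\theta}|jj\rangle\langle jj|$. Then $z_\theta=Q_m^\theta$, and hence $\xi\le-\ln Q_m$. ∎

## Data availability

No data or simulations were used. All quoted numbers are evaluations of the formulas above.
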